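\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Diff}{\mathrm{Diff}_0}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vp}{\varphi}
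\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Generic multiplicities for the fractional Laplacian]{Generic simplicity and the non-crossing rule for the fractional Laplacian on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s\in(0,1)$ and let $\Omega\subset\R^n$ be any open set of finite measure. We prove that all Dirichlet eigenvalues of $\Ds$ become simple after a generic diffeomorphism acting only in a prescribed, arbitrarily small, connected open set $U$. We assume only that $U$ meets $\Omega$ and that $U\setminus\Omega$ is an infinite set of positive capacity. For $n\ge2$ this assumption is necessary for the spectrum to move at all. In the same generality, for $n\geq 2$, we show that eigenvalues of multiplicity $m$ occur in generic families only in codimension $m(m+1)/2-1$. This number is optimal for every $m$.
\end{abstract}

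\keywords{Fractional Laplacian, generic simplicity, Arnold transversality, rough domains}
\subjclass[2020]{35R11, 35P05, 47A55, 58C40}
\maketitle

\section{Introduction and statement of the results}

We study how the multiplicities of the eigenvalues of the problem
\begin{equation}\label{eq:Pb}
\Ds u=\lambda u\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^n\setminus\Omega
\end{equation}
depend on $\Omega$. Throughout, $s\in(0,1)$ and $\Omega\subset\R^n$ is an open set of finite measure. It may be disconnected, and nothing is assumed about its boundary. We put
\[
p=n+2s,\qquad k(x)=C_{n,s}|x|^{-p},\qquad
\cE(u,v)=\frac12\iint (u(x)-u(y))(v(x)-v(y))\,k(x-y)\,dx\,dy,
\]
with $C_{n,s}$ chosen so that $\cE$ is the form of $\Ds$. Let $\cH(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. For a bounded Lipschitz set this is the space of all $u\in H^s(\R^n)$ vanishing a.e.\ outside $\Omega$; for the latter space on rough sets see Remark \ref{rem:ae}. Problem \eqref{eq:Pb} means that $u\in\cH(\Omega)$ and $\cE(u,v)=\lambda\int uv$ for all $v\in \cH(\Omega)$. Since $\cH(\Omega)$ embeds compactly in $L^2$, the eigenvalues form a sequence
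\[
0<\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots\to\infty .
\]

For the Laplacian, generic simplicity goes back to Micheletti \cite{M} and Uhlenbeck \cite{U}. Dabrowski \cite{D} split the spectrum of a Lipschitz domain by a localized deformation. Arnold \cite{A} predicted that multiplicity $m$ should have codimension $m(m+1)/2-1$, as it has for symmetric matrices; see also Colin de Verdi\`ere \cite{CdV}. For Riemannian metrics on a closed manifold this was proved by Greilhuber and Kepplinger \cite{GK}.

In the fractional case, Fall, Ghimenti, Micheletti and Pistoia \cite[Theorem 1]{FGMP} proved that every bounded $C^{1,1}$ domain has arbitrarily small $C^1$ perturbations with simple spectrum; see also \cite{K} for the interval. Their proof uses the boundary values of $u/\delta^s$, where $\delta$ is the distance to the boundary, and the Pohozaev identity \cite{RS,DFW}. It therefore needs a regular boundary, all of which must be free to move. Ghimenti, Micheletti and Pistoia \cite[Theorem 1.2]{GMP} obtained Arnold's codimension under a surjectivity hypothesis. They left that hypothesis open even for double eigenvalues, for want of a unique continuation theorem for $u/\delta^s$. Recently Felli, Roychowdhury and Siclari \cite{FRS} showed that a given multiple eigenvalue of a bounded open set splits when a suitable small hole is removed. Such a perturbation is not a diffeomorphism.

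To describe our perturbations, fix $r\in\{1,2,\dots,\infty\}$ and a bounded connected open set $U\subset\R^n$. Let
\[
\cP=\{\psi\in C^r(\R^n,\R^n):\ \psi=0\text{ outside }U,\ \ \Id+\psi\text{ is a diffeomorphism}\},
\]
with the $C^r$ topology, and write $\Omega_\psi=(\Id+\psi)(\Omega)$. We ask for which pairs $(\Omega,U)$ the spectrum of $\Omega_\psi$ is generically simple, and how many parameters are needed to produce a multiple eigenvalue. Our only assumption is
\begin{equation}\label{A}
U\cap\Omega\neq\emptyset,\qquad U\setminus\Omega\ \text{ is an infinite set of positive $H^s$-capacity.}\tag{A}
\end{equation}

\begin{thm}\label{thm:simple}
Let $n\ge1$ and $s\in(0,1)$, let $\Omega\subset\R^n$ be an open set of finite measure, and assume \eqref{A}. Then the set of $\psi\in\cP$ for which all eigenvalues of $\Omega_\psi$ are simple is residual in $\cP$.
\end{thm}

The theorem of \cite{FGMP} follows by taking for $\Omega$ a bounded $C^{1,1}$ domain and for $U$ a large ball. For such a domain, any small ball centred on $\partial\Omega$ will now do as well. If $2s\le n$, and in particular if $n\ge2$, sets of positive capacity are automatically infinite. In this range \eqref{A} cannot be weakened, because when it fails the space $\cH(\Omega_\psi)$ does not depend on $\psi$.

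The second question concerns families. If $T$ is a smooth manifold without boundary, a \emph{family} is a smooth map $T\ni t\mapsto\psi_t\in\cP$. With locally uniform convergence of all derivatives, families form a Baire space. The \emph{index set} of an eigenvalue $\lambda$ is $\{j:\lambda_j=\lambda\}$.

\begin{thm}\label{thm:families}
Let $n\ge2$, let $s,\Omega,U$ be as in Theorem \ref{thm:simple}, and let $\dim T=d$. Every family in a residual set has the following property. Let $J_1,\dots,J_q$ be any disjoint blocks of consecutive positive integers, of cardinalities $m_1,\dots,m_q$. Then the set of $t\in T$ for which each $J_i$ is the index set of an eigenvalue of $\Omega_{\psi_t}$ is either empty or a smooth submanifold of codimension
\[
\sum_{i=1}^q\Big(\frac{m_i(m_i+1)}2-1\Big).
\]
In particular, if $d<m(m+1)/2-1$, no $\Omega_{\psi_t}$ has an eigenvalue of multiplicity $m$ or more.
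\end{thm}

Thus no two eigenvalues ever meet along a generic path. The proof shows that the surjectivity hypothesis of \cite{GMP} holds for all eigenvalues simultaneously, outside a set of infinite codimension (Proposition \ref{prop:codim}). This has a further consequence.

\begin{cor}\label{cor:alg}
Let $n\ge2$ and assume \eqref{A}. For $\psi$ in a residual subset of $\cP$, the numbers $\lambda_j(\Omega_\psi)$, $j\ge1$, are algebraically independent over $\mathbb Q$.
\end{cor}

The bound on $d$ in Theorem \ref{thm:families} is optimal for all $n\ge 2$, $s$ and $m$.

\begin{thm}\label{thm:sharp}
Let $n\ge2$, let $\Omega\ne\emptyset$ be bounded, and let $U$ be a ball containing $\overline\Omega$. Let $m\ge2$ and $d=m(m+1)/2-1$. There is a nonempty open set of families $\R^d\to\cP$ in each of which some $\Omega_{\psi_t}$ has an eigenvalue of multiplicity $m$.
\end{thm}

For $n\geq2$ the proofs use no boundary values. Their role is played by the values of $\Ds u$ outside the set, which govern the effect of adding a tiny ball. After the preliminary Sections \ref{sec:domain} and \ref{sec:abstract}, we construct in Section \ref{sec:balls} a finite union of balls which forces transversality whatever the rest of the set is. In Section \ref{sec:deform} we show that any open set can imitate this union after a diffeomorphism with small support. That diffeomorphism is far from the identity in $C^1$, and in Section \ref{sec:proof} we return to small perturbations by analytic continuation. Section \ref{sec:one} treats $n=1$, and Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}.

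Several ideas are borrowed from the local theory. Analytic continuation to a model domain was used in \cite{HJ,PS}. The plan of discarding a set of infinite codimension is that of \cite{GK}. Lemma \ref{lem:spread} is a version of the ``crushed ice'' effect of \cite{RT}. Stable multiplicities were obtained from finite-dimensional models in \cite{CdV87}.

\section{Domain perturbations}\label{sec:domain}

We use the following known facts. For the first two see \cite[Chapters 2, 6 and 10]{AH}; the third is \cite[Theorem 1.2]{GSU}.
\begin{itemize}
\item[(F1)] A Borel set has positive capacity if and only if it contains the support of a compactly supported probability measure $\mu\in H^{-s}(\R^n)$. One has $\|\mu\|_{H^{-s}}^2=\iint\cG(x-y)\,d\mu\,d\mu$, where $\cG>0$ is the Bessel kernel of order $2s$. Points have zero capacity if and only if $2s\le n$. Sets of zero capacity are preserved by countable unions and by diffeomorphisms.
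\item[(F2)] A function $u\in H^s(\R^n)$ lies in $\cH(O)$ if and only if its quasi-continuous representative vanishes outside $O$, up to a set of zero capacity.
\item[(F3)] If $u\in H^s(\R^n)$ and $u=\Ds u=0$ in a nonempty open set, then $u=0$.
\end{itemize}

In this section $O$ is an open subset of a fixed open set $D$ of finite measure. A \emph{field} is a $C^1$ vector field supported in a fixed large ball. Let $\psi$ be a field such that $F=\Id+\psi$ is a diffeomorphism, with Jacobian $J$. As in \cite{FGMP}, we pull back the energy:
\[
\cB_\psi(u,v)=\cE(u\circ F^{-1},v\circ F^{-1})
=\frac12\iint(u(x)-u(y))(v(x)-v(y))\,k(F(x)-F(y))J(x)J(y)\,dx\,dy .
\]
For $f\in L^2(\R^n)$ let $w\in\cH(O)$ solve $\cB_\psi(w,v)=\int J^{1/2}fv$ for all $v\in\cH(O)$, and set $G_{O,\psi}f=J^{1/2}w$. The unitary map $u\mapsto J^{1/2}\,u\circ F$ conjugates the Green operator $G_{O_\psi,0}$ to $G_{O,\psi}$. Hence $G_{O,\psi}$ is compact and selfadjoint, and its nonzero eigenvalues are the numbers $1/\lambda_j(O_\psi)$.

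The quotient $k(F(x)-F(y))/k(x-y)$ equals $(\xi\cdot\xi)^{-p/2}$, where $\xi=(F(x)-F(y))/|x-y|$. Here $\xi\in L^\infty$ is an affine function of $\psi\in C^1$, and $|\xi|$ is bounded away from zero. By the Lax--Milgram lemma, $\psi\mapsto G_{O,\psi}$ therefore extends holomorphically to a complex $C^1$ ball about each real $\psi$, with radius and bound independent of $O\subset D$.

Given $\lambda$ and a field $\vp$, define on $H^s(\R^n)$ the bounded form
\begin{equation}\label{eq:H}
H_\vp(u,v)=\frac12\iint(u(x)-u(y))(v(x)-v(y))\,k_\vp(x,y)\,dx\,dy-\lambda\int uv\,\dv\vp,
\end{equation}
where
\[
k_\vp(x,y)=k(x-y)\Big(\dv\vp(x)+\dv\vp(y)-p\,\frac{(x-y)\cdot(\vp(x)-\vp(y))}{|x-y|^2}\Big).
\]
The first term in \eqref{eq:H} is the derivative of $\cB_{t\vp}(u,v)$ at $t=0$. The number $\lambda$ will always be the eigenvalue attached to $u$ and $v$. If these are eigenfunctions of $O$ with eigenvalue $\lambda$, differentiating the definition of $G$ gives
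\begin{equation}\label{eq:dG}
\big\langle \partial_\vp G_{O,\psi}|_{\psi=0}\,u,v\big\rangle_{L^2}=-\lambda^{-2}H_\vp(u,v).
\end{equation}

Let $\Lambda>0$ and let $W$ be a bounded open set. We call $O$ \emph{$(\Lambda,W)$-degenerate} if there are orthonormal eigenfunctions $u_1,\dots,u_N$ of $O$, with eigenvalues at most $\Lambda$, and $a\in\R^N\setminus\{0\}$ such that
\begin{equation}\label{eq:crit}
\sum_{i=1}^Na_iH_\vp(u_i,u_i)=0\qquad\text{for all }\vp\in C_c^\infty(W,\R^n).
\end{equation}
Let $E_\lambda$ denote the eigenspaces. By diagonalizing an annihilating functional, we see that $O$ is $(\Lambda,W)$-nondegenerate exactly when the map
\begin{equation}\label{eq:onto}
C_c^\infty(W,\R^n)\ni\vp\longmapsto (H_\vp|_{E_\lambda})_{\lambda\le\Lambda}\in\bigoplus_{\lambda\le\Lambda}\Sym(E_\lambda)
\end{equation}
is onto. This is the strong Arnold hypothesis of \cite{CdV}, imposed jointly on all eigenvalues up to $\Lambda$.

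We next express degeneracy by analytic equations. Suppose that $\Lambda$ is not an eigenvalue of $O_\psi$, and let $E$ be the spectral subspace of $G=G_{O,\psi}$ for the interval $(1/\Lambda,\infty)$. For a finite list $\Phi$ of fields, let $h_\Phi(O;\psi)$ be the determinant, with respect to the Hilbert--Schmidt product, of the quadratic form
\begin{equation}\label{eq:h}
\Sym(E)\ni S\longmapsto\|SG-GS\|_{HS}^2+\sum_{\vp\in\Phi}\big(\tr (S\,\partial_\vp G)\big)^2 .
\end{equation}
Here $S$ is extended by zero on $E^\perp$, and $h_\Phi=1$ if $E=0$. The Riesz projection provides local analytic orthonormal frames of $E$. So $h_\Phi$ is real analytic, in the $C^1$ norm, in $\psi$ and the entries of $\Phi$.

\begin{lem}\label{lem:h}
Let $F=\Id+\psi$. Wherever the functions $h_\Phi$ are defined, the following hold.
\begin{itemize}
\item[(a)] $h_\Phi(O;\psi+\chi)=h_{\Phi\circ F^{-1}}(O_\psi;\chi\circ F^{-1})$.
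\item[(b)] $O_\psi$ is $(\Lambda,F(W))$-degenerate if and only if $h_\Phi(O;\psi)=0$ for all lists $\Phi$ in $C_c^\infty(W,\R^n)$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\Id+\psi+\chi=(\Id+\chi\circ F^{-1})\circ F$. Hence $G_{O,\psi+\chi}$ and $G_{O_\psi,\chi\circ F^{-1}}$ are conjugate by a unitary map independent of $\chi$. This gives (a) and, by density of smooth fields, reduces (b) to the case $\psi=0$. Since $\Sym(E)$ has finite dimension, all $h_\Phi$ vanish if and only if the nonnegative forms \eqref{eq:h} have a common null vector $S\neq0$. Such an $S$ commutes with $G$, so $S=\sum b_i\,u_i\otimes u_i$ with orthonormal eigenfunctions $u_i$. By \eqref{eq:dG}, the remaining conditions are \eqref{eq:crit}, with $a_i$ equal to $b_i$ divided by the square of the eigenvalue of $u_i$.
\end{proof}

For a set $\cD$ of fields, let $\cR(\cD)$ be the ring generated by the expressions $\partial_{\vp_1}\cdots\partial_{\vp_l}h_\Phi$, $l\ge0$, in which all fields belong to $\cD$. Each $g\in\cR(\cD)$ defines a function $g(O;\psi)$. The ring is countable if $\cD$ is.

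For open subsets of $D$ we write $O_j\to O$ if two conditions hold. First, every element of some dense subset of $\cH(O)$ lies in $\cH(O_j)$ for large $j$. Second, all weak $H^s$ limit points of bounded sequences $u_j\in\cH(O_j)$ lie in $\cH(O)$.

\begin{lem}\label{lem:conv}
Let $O_j\to O$ and let $L$ be a finite-dimensional space of fields. Then $G_{O_j,\psi}\to G_{O,\psi}$ in norm, uniformly for $\psi$ near $0$ in the complexification of $L$. If $\Lambda$ is not an eigenvalue of $O$ and $g\in\cR(\cD)$, then $g(O_j;\cdot)\to g(O;\cdot)$ in $C^1$ near $0\in L$. The neighbourhoods do not depend on the sequence.
\end{lem}

\begin{proof}
Let $\psi$ be real and $f_j\rightharpoonup f$ in $L^2$. The functions $w_j$ defining $G_{O_j,\psi}f_j$ are bounded in $\cH(D)$. By the two conditions, every weak limit point solves the problem defining $G_{O,\psi}f$. By compactness, $G_{O_j,\psi}f_j\to G_{O,\psi}f$ in $L^2$. As $G_{O,\psi}$ is compact, this implies convergence in norm. Vitali's theorem extends the convergence to complex $\psi$. For the assertion on $g$, enlarge $L$ to contain the fields occurring in $g$. The Riesz projections converge on a fixed neighbourhood of $0$. So do the frames obtained by projecting and orthonormalizing a fixed basis, together with all derivatives.
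\end{proof}

We call $x_0$ an \emph{essential point} of $\Omega$ if every ball centred at $x_0$ satisfies \eqref{A} in place of $U$. Such a point lies on $\partial\Omega$.

\begin{lem}\label{lem:small}
Let $x_0$ be an essential point of $\Omega\subset D$. If $O_j\subset D$ coincides with $\Omega$ outside $B_{\rho_j}(x_0)$ and $\rho_j\to0$, then $O_j\to\Omega$.
\end{lem}

\begin{proof}
Every function in $C_c^\infty(\Omega)$ lies in $\cH(O_j)$ for large $j$. A weak limit point $u$ lies in $\cH(\Omega\cup B_\rho(x_0))$ for all $\rho>0$, so it vanishes quasi-everywhere outside $\Omega\cup\{x_0\}$. If $2s\le n$, the point $x_0$ is negligible. If $2s>n$, then $u$ is continuous and $x_0$ is a limit point of $\R^n\setminus\Omega$, so $u(x_0)=0$. In both cases (F2) gives $u\in\cH(\Omega)$.
\end{proof}

Finally, let $\Diff(W)$ be the group of smooth diffeomorphisms joined to $\Id$ by an isotopy with compact support in $W$.

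\begin{rem}\label{rem:cont}
The set $\{\theta:\Id+\theta\in\Diff(W)\}$ is open and connected in $C_c^\infty(W,\R^n)$ for the $C^1$ norm. So each of its points is joined to $0$ by a polygonal path, which lies in a finite-dimensional subspace. Let $f$ be a function on this set which is real analytic on finite-dimensional subspaces. It follows that if $t\mapsto f(t\vp)$ vanishes to infinite order at $0$ for every $\vp$, then $f\equiv0$.
\end{rem}

\section{An abstract result}\label{sec:abstract}

In this section, functions are defined on a $C^1$-open set of fields and are smooth for the $C^1$ norm. Given functions $g_i$ and fields $e_j$, we say that $(g_1,\dots,g_c;e_1,\dots,e_c)$ is \emph{regular at $\psi$} if
\[
g_1(\psi)=\dots=g_c(\psi)=0,\qquad \Delta(\psi):=\det\big(\partial_{e_j}g_i(\psi)\big)_{i,j\le c}\ne0 .
\]
We allow $c=0$, with $\Delta=1$. For a further field $e_{c+1}$, the implicit function theorem then gives a unique germ of curve
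\begin{equation}\label{eq:curve}
\gamma(t)=\psi+te_{c+1}+\sum_{j\le c}\tau_j(t)e_j,\qquad \tau(0)=0,
\end{equation}
along which $g_1,\dots,g_c$ vanish.

\begin{lem}\label{lem:raise}
In this situation, let $\cR$ be a ring of functions which contains $g_1,\dots,g_c$ and is stable under $\partial_{e_1},\dots,\partial_{e_{c+1}}$. Suppose that $h\in\cR$ and that $h\circ\gamma$ has a zero of finite order $l\ge1$ at $0$. Then there is $g_{c+1}\in\cR$ such that $(g_1,\dots,g_{c+1};e_1,\dots,e_{c+1})$ is regular at $\psi$.
\end{lem}

\begin{proof}
For $f\in\cR$ let $Xf\in\cR$ be the Jacobian determinant of $(g_1,\dots,g_c,f)$ in the directions $e_1,\dots,e_{c+1}$. At the point $\gamma(t)$ we may replace the last direction by $\gamma'(t)$ without changing the determinant. Therefore $(Xf)\circ\gamma=(\Delta\circ\gamma)\,(f\circ\gamma)'$, and $X$ lowers the order of vanishing along $\gamma$ by exactly one. Take $g_{c+1}=X^{l-1}h$.
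\end{proof}

We also need a standard form of the transversality theorem. Its proof is recalled in the Appendix.

\begin{lem}\label{lem:thom}
Let $g$ take values in $\R^c$, and let $\mathcal M$ be the set of $\psi\in\cP$ at which $g=0$ and $g|_{\cP}$ is a submersion. For a residual set of families, $t\mapsto g(\psi_t)$ is a submersion at every $t$ with $\psi_t\in\mathcal M$. In particular, these families avoid $\mathcal M$ if $c>d$.
\end{lem}

\section{Splitting by small balls}\label{sec:balls}

Fix $D$, a ball $W\subset D$ and $\Lambda>0$. Let $N_0$ be the number of eigenvalues of $D$ in $(0,\Lambda]$. By the min-max principle, no open subset of $D$ has more.

A \emph{configuration} is a finite, possibly empty, union $I$ of open balls whose closures are disjoint and contained in $W$. A \emph{mode over $I$} is a pair $(u,\lambda)\in\cH(D)\times[0,\Lambda]$ with
\[
\|u\|_{L^2}=1,\qquad\cE(u,u)\le\Lambda,\qquad u=0\ \text{ a.e.\ in }W\setminus I,\qquad \Ds u=\lambda u\ \text{ in }I .
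\]
No equation is imposed outside $W$. A \emph{system over $I$} consists of $N\le N_0$ modes with orthonormal $u_1,\dots,u_N$, together with a unit vector $a\in\R^N$. It is \emph{critical} if \eqref{eq:crit} holds.

Outside the support of $u$, the function
\[
\cN u(z)=\int k(z-y)u(y)\,dy=-\Ds u(z)
\]
is real analytic. To a system over $I$ we attach
\[
f_i=\cN u_i,\qquad P(z,x)=\sum_ia_if_i(z)f_i(x),\qquad z,x\in W\setminus\overline I .
\]

Every sequence of systems has a convergent subsequence, in the sense that $N$ is constant, the numbers converge, and the $u_i$ converge in $L^2$ and weakly in $H^s$. We pass to such subsequences without comment. A limit of systems over $I$ is a system over $I$, and the $f_i$ converge in $C^\infty_{\rm loc}(W\setminus\overline I)$. For distinct $x_1,\dots,x_M\in W\setminus\overline I$ and small $\rho$, put
\[
I_\rho=I\cup B_\rho(x_1)\cup\dots\cup B_\rho(x_M).
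\]
A limit of systems over $I_\rho$ as $\rho\to0$ is again a system over $I$.

In the next two lemmas $x$ is one of the points $x_j$. We choose $R>0$ so that $B_{2R}(x)\subset W\setminus\overline I$ contains no other $x_j$. Let $w\in\cH(B_1)$ solve $\Ds w=1$ in $B_1$, and put $\kappa=\int w=\cE(w,w)>0$.

\begin{lem}\label{lem:ball}
Let modes $(u_\rho,\lambda_\rho)$ over $I_\rho$ converge to $(u,\lambda)$ as $\rho\to0$. Write $u_\rho=u_\rho^0+u_\rho^1$, where $u^1_\rho=u_\rho\mathbf 1_{B_\rho(x)}$. Then
\begin{equation}\label{eq:blow}
w_\rho:=\rho^{-2s}u_\rho^1(x+\rho\,\cdot)\longrightarrow\cN u(x)\,w\quad\text{in }H^s .
\end{equation}
If $\vp\in C_c^\infty(B_R(x),\R^n)$ and $\vp(y)=y-x$ near $x$, then
\begin{equation}\label{eq:probe}
\rho^{-p}H_\vp(u_\rho,u_\rho)\longrightarrow-p\kappa\,(\cN u(x))^2 .
\end{equation}
\end{lem}

\begin{proof}
Take $x=0$. For small $\rho$ the function $u^0_\rho$ vanishes in $B_R$, and $u_\rho^0\to u$ in $L^2$. So $\cN u^0_\rho$ extends holomorphically to $\{z\in\C^n:|z|<R/4\}$ and converges uniformly there to $\cN u$. The function $u_\rho^1$ is the product of $u_\rho$ with a smooth cutoff, so $w_\rho\in\cH(B_1)$. Moreover,
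\[
\Ds w_\rho=\rho^{2s}\lambda_\rho w_\rho+\cN u_\rho^0(\rho\,\cdot)\quad\text{in }B_1 ,
\]
which gives \eqref{eq:blow}.

For small $t$, the map $\Id+t\vp$ leaves $u_\rho^0$ unchanged and dilates $u^1_\rho$. Dropping the index $\rho$, we get
\[
\cB_{t\vp}(u,u)=\cE(u^0,u^0)+(1+t)^{n-2s}\cE(u^1,u^1)-2(1+t)^n\int u^1(y)\,\cN u^0((1+t)y)\,dy ,
\]
and hence
\[
H_\vp(u,u)=(n-2s)\cE(u^1,u^1)-2n\int u^1\cN u^0-2\int u^1\,y\cdot\nabla\cN u^0-n\lambda\int(u^1)^2 .
\]
By \eqref{eq:blow}, both $\rho^{-p}\cE(u_\rho^1,u_\rho^1)$ and $\rho^{-p}\int u_\rho^1\cN u_\rho^0$ tend to $\kappa(\cN u(0))^2$. The last two terms are $O(\rho^{p+1})$ and $O(\rho^{p+2s})$.
\end{proof}

For the rest of this section $n\ge2$, and $\partial=\partial_1+\mathrm i\partial_2$. Since $\partial(y_1+\mathrm iy_2)=0$, we have
\begin{equation}\label{eq:dk}
\partial^lk(y)=c_l\,(y_1+\mathrm iy_2)^l\,|y|^{-p-2l},\qquad c_l\ne0 .
\end{equation}
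For $l\ge0$, we say that a system over $I$ satisfies $(R_l)$ if
\[
\sum_ia_if_i\,\partial^lf_i=0\quad\text{in }W\setminus\overline I .
\]

\begin{lem}\label{lem:removable}
Suppose that systems over $I_\rho$ satisfy $(R_l)$ and converge as $\rho\to0$. Then, for the limit system, the function
\begin{equation}\label{eq:removable}
y\longmapsto P(x+y,x)\,\partial^lk(y)+k(y)\,\partial_y^lP(x+y,x)
\end{equation}
extends real analytically to $y=0$.
\end{lem}

\begin{proof}
Take $x=0$. With the notation of Lemma \ref{lem:ball}, write $f_{i,\rho}=f^0_{i,\rho}+\rho^pb_{i,\rho}$, where
\[
f_{i,\rho}^0=\cN u^0_{i,\rho},\qquad b_{i,\rho}(z)=\int_{B_1}w_{i,\rho}(y)\,k(z-\rho y)\,dy .
\]
The function $Q_\rho=-\rho^{-p}\sum_ia_{i,\rho}f^0_{i,\rho}\,\partial^lf^0_{i,\rho}$ is holomorphic for $|z|<R/4$. For real $z$ with $\rho<|z|<R/4$, condition $(R_l)$ reads
\begin{equation}\label{eq:Q}
Q_\rho=\sum_ia_{i,\rho}\big(f^0_{i,\rho}\,\partial^lb_{i,\rho}+b_{i,\rho}\,\partial^lf^0_{i,\rho}+\rho^pb_{i,\rho}\,\partial^lb_{i,\rho}\big).
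\end{equation}
By \eqref{eq:blow}, at each real $z\ne0$ the right side tends to $\kappa$ times the function \eqref{eq:removable}. By Montel's theorem, it suffices to bound $Q_\rho$ on a complex neighbourhood of $0$, uniformly in $\rho$.

Put $\sigma=R/10$ and
\[
\mathcal A=\{(\zeta,z')\in\C\times\C^{n-1}:\ \sigma<|\zeta|<2\sigma,\ \ \zeta\notin(-\infty,0],\ \ |z'|<\sigma/8\}.
\]
For $z=(\zeta,z')\in\mathcal A$, $y\in B_1$ and $\rho\le\sigma/8$, we have
\[
(z-\rho y)\cdot(z-\rho y)=\zeta^2(1+\omega),\qquad|\omega|\le\tfrac14+\tfrac1{64}+\tfrac1{16}<\tfrac12 .
\]
Thus $k(z-\rho y)$ extends from the real points of $\mathcal A$ to the holomorphic function $C_{n,s}\zeta^{-p}(1+\omega)^{-p/2}$ on $\mathcal A$. This function and each of its derivatives are bounded uniformly in $y$ and $\rho$. Since $\mathcal A$ is connected and meets $\R^n$, identity \eqref{eq:Q} holds on $\mathcal A$ and bounds $Q_\rho$ there uniformly. By continuity the bound holds on the cut too. By the maximum principle in $\zeta$, it holds for all $|\zeta|<2\sigma$ and $|z'|<\sigma/8$.
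\end{proof}

The next proposition is the main tool of the paper.

\begin{prop}\label{prop:balls}
Let $n\ge2$ and $\eps>0$. There is a configuration $I$ with $|I|<\eps$ over which no system is critical. In particular, every open set $O\subset D$ with $O\cap W=I$ is $(\Lambda,W)$-nondegenerate.
\end{prop}

\begin{proof}
We consider only configurations of measure less than $\eps$. If $I$ is one, so is $I_\rho$ for small $\rho$. Suppose that each of them carries a critical system. Given $I$, we always take for $x_1,\dots,x_M$ the first $M$ terms of a dense sequence of distinct points of $W\setminus\overline I$.

\emph{Step 1: every $I$ carries a system satisfying $(R_0)$.} Take critical systems over $I_\rho$ and let $\rho\to0$. By \eqref{eq:probe}, the limit satisfies $P(x_j,x_j)=0$ for $j\le M$. Now let $M\to\infty$.

\emph{Step 2: every $I$ carries a system satisfying $(R_l)$ for all $l$.} Apply Step 1 to $I_\rho$ and let $\rho\to0$. By Lemma \ref{lem:removable} with $l=0$, for $x\in\{x_1,\dots,x_M\}$ the limit satisfies
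\[
P(x+y,x)=|y|^pQ(y),
\]
with $Q$ analytic near $0$. If $Q\not\equiv0$, the lowest homogeneous Taylor terms satisfy $P_*(y)=|y|^pQ_*(y)$. Then $p$ is an integer by homogeneity, and it is even by the substitution $y\mapsto-y$. So in all cases $P(x+y,x)$ is the product of $y\cdot y$ and an analytic function. It therefore vanishes on the complex line $y=t(1,\mathrm i,0,\dots,0)$. Differentiating $l$ times at $t=0$ gives $\sum_ia_if_i(x)\,\partial^lf_i(x)=0$. Let $M\to\infty$.

\emph{Step 3: the empty configuration carries a system with $P\equiv0$.} Take $I=\emptyset$, apply Step 2 to $I_\rho$, and let $\rho\to0$. For the limit and for $x\in\{x_1,\dots,x_M\}$, the function \eqref{eq:removable} is analytic at $0$ for every $l$. Suppose that $P(x+y,x)$ has a nonzero lowest Taylor term $P_*(y)$. As in Step 2, $p=n+2s$ is then an even integer. So $s=1/2$ and $n$ is odd, whence $n\ge3$. Multiplying \eqref{eq:removable} by $|y|^{p+2l}$ and using \eqref{eq:dk}, we find that $(y_1+\mathrm iy_2)^lP(x+y,x)$ is the product of $(y\cdot y)^l$ and an analytic function. Hence the polynomial $(y\cdot y)^l$ divides $(y_1+\mathrm iy_2)^lP_*(y)$. For $n\ge3$ the polynomial $y\cdot y$ is irreducible over $\C$. So $(y\cdot y)^l$ divides $P_*$ for every $l$, which is absurd. Therefore $P(\cdot,x_j)=0$ in $W$ for $j\le M$. Let $M\to\infty$.

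For the system of Step 3, the functions $u_i$ are orthonormal and vanish in $W$. By (F3), the $f_i$ are linearly independent in $W$. Thus $P\equiv0$ forces $a=0$, a contradiction.
\end{proof}

\section{Deformation of an arbitrary open set}\label{sec:deform}

The complement of $\Omega$ may have no interior and zero measure. We show that a diffeomorphism can nevertheless spread it so as to impose the Dirichlet condition, in the limit, on all of $W\setminus I$.

Let $I$ be a configuration in the ball $W$. We say that a sequence $\Theta_j\in\Diff(W)$ \emph{deforms $\Omega$ to $I$} if $I\subset\Theta_j(\Omega)$ for all $j$ and the following holds. Whenever $O_j$ are open sets with $O_j\cap W=\Theta_j(\Omega)\cap W$, all weak $H^s$ limit points of bounded sequences $u_j\in\cH(O_j)$ vanish a.e.\ in $W\setminus I$.

\begin{lem}\label{lem:spread}
Let $n\ge2$ and let $W$ satisfy \eqref{A} in place of $U$. Then $\Omega$ can be deformed to every configuration $I$ in $W$.
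\end{lem}

\begin{proof}
Some element of $\Diff(W)$ maps a small ball in $\Omega\cap W$ onto a ball containing $\overline I$. So we may assume $\overline I\subset\Omega$. Then $W\setminus\Omega$ lies in the connected open set $W'=W\setminus\overline I$. Let $Y\Subset W'$ be open and nonempty, and let $\eta>0$. We construct $\Theta\in\Diff(W')$ such that
\begin{equation}\label{eq:spread}
\frac1{|Y|}\int_Y\min(|u|,1)\le\eta\,(1+C\|u\|_{H^s})
\end{equation}
for all $u\in C_c^\infty(\R^n)$ vanishing on $\Theta(W\setminus\Omega)$, with $C=C(n,s)$. By density, \eqref{eq:spread} then holds in $\cH(O)$ whenever $O\cap W=\Theta(\Omega)\cap W$. The lemma follows on letting $Y$ exhaust $W'$ and $\eta\to0$.

Choose $\eps>0$ with $(4\eps)^n\le\eta|Y|/2$. By (F1), there is a probability measure $\mu\in H^{-s}$ whose support is a compact subset of $W\setminus\Omega$ contained in a cube of side $\eps$. Take a grid of small mesh $\ell$ whose hyperplanes are $\mu$-null, and shrink its cubes slightly. This gives at most $(2\eps/\ell)^n$ disjoint closed cubes $Q\subset W'$, of side at most $\ell$, which carry at least half of $\mu$. Let $\mu_Q$ be the restrictions of $\mu$ to these cubes, multiplied by a common factor so that their masses add up to $1$. Since $\mu$ has finite energy and no atoms,
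\begin{equation}\label{eq:self}
\sum_Q\|\mu_Q\|^2_{H^{-s}}\le4\iint_{|x-y|\le\sqrt n\,\ell}\cG(x-y)\,d\mu\,d\mu\longrightarrow0\qquad\text{as }\ell\to0 .
\end{equation}

Translate the cubes so that their centres become independent random points, uniformly distributed in $Y$. For small $\ell$ the translates lie in $W'$. Let $\nu$ be the sum of the translated measures $\mu_Q$, and let $\omega=\mathbf 1_Y/|Y|$. The mean $\mathbb E\nu$ is the convolution of $\omega$ with a probability measure on $[-\ell,\ell]^n$, so it tends to $\omega$ in $L^2$. By independence, $\mathbb E\|\nu-\mathbb E\nu\|^2_{H^{-s}}$ is at most the left side of \eqref{eq:self}. Hence $\|\nu-\omega\|_{H^{-s}}\le\eta$ with probability tending to $1$ as $\ell\to0$.

Call a cube \emph{bad} if its translate meets the translate of another cube. A given cube is bad with probability at most $(2\eps/\ell)^n(2\ell)^n/|Y|\le\eta/2$. So, with probability at least $1/2$, the bad cubes have total mass at most $\eta$. Fix a small $\ell$ and an outcome with both properties.

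The remaining cubes are disjoint, and so are their translates. There is $\Theta\in\Diff(W')$ which agrees on each of them with its translation. Indeed, one contracts each cube towards its centre, moves the centres in $W'$ without collisions, expands the cubes again, and extends this isotopy to $W'$. Collisions can be avoided because $W'$ is connected and $n\ge2$.

If $u$ vanishes on $\Theta(W\setminus\Omega)$ and $v=\min(|u|,1)$, only bad cubes contribute to $\int v\,d\nu$. Therefore
\[
\int v\,\omega\le\int v\,d\nu+\eta\|v\|_{H^s}\le\eta+C\eta\|u\|_{H^s},
\]
which is \eqref{eq:spread}.
\end{proof}

\begin{lem}\label{lem:limit}
Let $n\ge1$, let $\Theta_j$ deform $\Omega$ to $I$, and let $O_j\subset D$ satisfy $O_j\cap W=\Theta_j(\Omega)\cap W$. Let $u_j$ be normalized eigenfunctions of $O_j$ whose eigenvalues are at most $\Lambda$ and tend to $\lambda$. If $u_j\rightharpoonup u$ in $H^s$, then $(u,\lambda)$ is a mode over $I$, and $H_\vp(u_j,u_j)\to H_\vp(u,u)$ for all $\vp\in C_c^\infty(W,\R^n)$.
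\end{lem}

\begin{proof}
We have $u_j\to u$ in $L^2$, and the first claim follows from the definitions. For $\chi\in C_c^\infty(W)$ and $v\in H^s$,
\[
\cE(\chi v,\chi v)=\cE(v,\chi^2v)+\frac12\iint v(x)v(y)(\chi(x)-\chi(y))^2k(x-y)\,dx\,dy .
\]
The last term is continuous on $L^2$. The function $\chi^2u$ vanishes a.e.\ outside the smooth set $I$, so it lies in $\cH(I)$. The equations for $u_j$ and $u$ then give $\cE(u_j,\chi^2u_j)\to\lambda\int\chi^2u^2=\cE(u,\chi^2u)$. Hence $\chi u_j\to\chi u$ strongly in $H^s$.

Choose $\chi=1$ on an $\eta$-neighbourhood of $\supp\vp$. We have $|k_\vp(x,y)|\le Ck(x-y)$, and $k_\vp(x,y)=0$ unless $x$ or $y$ lies in $\supp\vp$. So the part $|x-y|<\eta$ of the double integral in \eqref{eq:H} involves only $\chi u_j$, and it converges. The rest of \eqref{eq:H} is continuous on $L^2$.
\end{proof}

\begin{prop}\label{prop:universal}
Let $n\ge2$, let the ball $W\subset D$ satisfy \eqref{A} in place of $U$, and let $\Lambda>0$. There is $\Theta\in\Diff(W)$ such that every open set $O\subset D$ with $O\cap W=\Theta(\Omega)\cap W$ is $(\Lambda,W)$-nondegenerate.
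\end{prop}

\begin{proof}
Take $I$ from Proposition \ref{prop:balls} and $\Theta_j$ from Lemma \ref{lem:spread}. If no $\Theta_j$ has the stated property, there are $(\Lambda,W)$-degenerate sets $O_j\subset D$ with $O_j\cap W=\Theta_j(\Omega)\cap W$. Normalize $|a|=1$ in \eqref{eq:crit} and pass to a convergent subsequence. By Lemma \ref{lem:limit}, the limit is a critical system over $I$, which is impossible.
\end{proof}

\section{Proof of Theorem \ref{thm:families}, and of Theorem \ref{thm:simple} for $n\ge2$}\label{sec:proof}

Let $n\ge2$, assume \eqref{A}, and put $D=\Omega\cup U$. Every $\Omega_\psi$ lies in $D$.

We first check that $U$ contains infinitely many essential points. Let $S$ be the set of $x\in U$ such that $B_\rho(x)\setminus\Omega$ has positive capacity for all $\rho>0$. It is relatively closed. Since $(U\setminus\Omega)\setminus S$ has zero capacity, $S$ has positive capacity and so is infinite. The sets $S$ and $U\cap\overline\Omega$ cover $U$, and their intersection consists of essential points. If this intersection were finite, its complement in $U$ would be connected and would be the disjoint union of two nonempty relatively closed sets. This is impossible.

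We may therefore fix disjoint balls $U_1,U_2,\dots\subset U$ centred at essential points. Let $\cD_i\subset C_c^\infty(U_i,\R^n)$ be countable and dense for the $C^1$ norm, and put $\cR_c=\cR(\cD_1\cup\dots\cup\cD_c)$. We regard its elements as the functions $g(\Omega;\cdot)$. Let $Z_\Lambda$ be the set of $\psi\in\cP$ such that $\Omega_\psi$ is $(\Lambda,U)$-degenerate and does not have $\Lambda$ as an eigenvalue.

\begin{prop}\label{prop:codim}
For every $\psi\in Z_\Lambda$ and $c\ge0$ there are $g_1,\dots,g_c\in\cR_c$ and $e_i\in\cD_i$ such that $(g_1,\dots,g_c;e_1,\dots,e_c)$ is regular at $\psi$. Hence, for every $c$, the set $Z_\Lambda$ lies in a countable union of submanifolds of $\cP$ of codimension $c$.
\end{prop}

\begin{proof}
We use induction on $c$, the case $c=0$ being trivial. Let $(g;e)=(g_1,\dots,g_c;e_1,\dots,e_c)$ be regular at $\psi$. We claim that there are a field $e_{c+1}$ and a list $\Phi$, all in $C^1_c(U_{c+1},\R^n)$, such that $h_\Phi\circ\gamma$ does not vanish to infinite order at $0$. Here $\gamma$ is the curve \eqref{eq:curve}.

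The claim completes the induction. Indeed, each derivative of $h_\Phi\circ\gamma$ at $0$ depends continuously on $e_{c+1}$ and $\Phi$, so we may take these fields in $\cD_{c+1}$. Also $h_\Phi(\Omega;\psi)=0$ by Lemma \ref{lem:h}(b). So Lemma \ref{lem:raise} applies to the ring $\cR_{c+1}$.

To prove the claim, we use Lemma \ref{lem:h}(a) to move the base point to $0$. That is, with $F=\Id+\psi$, we replace $\Omega$ by $F(\Omega)$, $U_i$ by $F(U_i)$, and every field $\vp$ by $\vp\circ F^{-1}$. Then $\psi=0$, the open set $U_{c+1}$ contains an essential point $x_0$, and all fields occurring in $(g;e)$ vanish on $U_{c+1}$.

Write $\tau\cdot e=\sum_{j\le c}\tau_je_j$, let $A$ be the invertible matrix $(\partial_{e_j}g_i(\Omega;0))$, and set
\[
K_O(\tau)=\tau-A^{-1}g(O;\tau\cdot e).
\]
Both $K_\Omega$ and its differential vanish at $0$. By Lemmas \ref{lem:conv} and \ref{lem:small}, there are $\eta>0$ and a ball $W\subset U_{c+1}$ centred at $x_0$ with the following property. For \emph{every} $\Theta=\Id+\theta\in\Diff(W)$ and all $|\tau|\le\eta$, the number $\Lambda$ is not an eigenvalue of $(\Theta(\Omega))_{\tau\cdot e}$, and
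\[
\|dK_{\Theta(\Omega)}(\tau)\|\le\tfrac12,\qquad|K_{\Theta(\Omega)}(0)|\le\tfrac\eta4 .
\]
So $K_{\Theta(\Omega)}$ has a unique fixed point $\tau(\theta)$ in $\{|\tau|\le\eta\}$, and $|\tau(\theta)|\le\eta/2$. The fields occurring in $(g;e)$ vanish on $W$, so Lemma \ref{lem:h}(a) gives
\[
g(\Theta(\Omega);\tau\cdot e)=g(\Omega;\theta+\tau\cdot e).
\]
The right side is analytic in $(\theta,\tau)$. By the implicit function theorem, $\tau(\theta)$ is analytic in $\theta$, and so is
\[
f_\Phi(\theta)=h_\Phi\big(\Omega;\theta+\tau(\theta)\cdot e\big),\qquad \Id+\theta\in\Diff(W).
\]

Now let $\Theta=\Id+\theta$ be given by Proposition \ref{prop:universal}. The diffeomorphism $\Id+\theta+\tau(\theta)\cdot e$ preserves $W$ and agrees with $\Theta$ there. It therefore maps $\Omega$ to a $(\Lambda,W)$-nondegenerate set. By Lemma \ref{lem:h}(b), $f_\Phi(\theta)\ne0$ for some list $\Phi$ in $C_c^\infty(W,\R^n)$. By Remark \ref{rem:cont}, there is $e_{c+1}\in C_c^\infty(W,\R^n)$ such that $f_\Phi(te_{c+1})=h_\Phi(\Omega;\gamma(t))$ does not vanish to infinite order at $t=0$. This proves the claim.
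\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:families}]
Let $Z$ be the union of the sets $Z_\Lambda$ over rational $\Lambda>0$. By Proposition \ref{prop:codim} with $c=d+1$ and Lemma \ref{lem:thom}, the families avoiding $Z$ form a residual set.

Fix $J_1,\dots,J_q$, and let $\Sigma$ be the set of $\psi\in\cP$ for which they are index sets of eigenvalues of $\Omega_\psi$. Let $\psi_0\in\Sigma\setminus Z$. For $\psi$ near $\psi_0$, the spectral subspace of $G_{\Omega,\psi}$ belonging to the indices in $J_i$ has an analytic orthonormal frame. Let $\mathbf M_i(\psi)\in\Sym(\R^{m_i})$ be the matrix of $G_{\Omega,\psi}$ in this frame. Near $\psi_0$ we have $\Sigma=\{g=0\}$, where $g$ collects the trace-free parts of $\mathbf M_1,\dots,\mathbf M_q$.

The derivative $\partial_\vp\mathbf M_i$ is the matrix of the compression of $\partial_\vp G$, plus a commutator with $\mathbf M_i$ which comes from the frame. The commutator vanishes at $\psi_0$, where $\mathbf M_i$ is scalar. Since $\psi_0\notin Z$, the set $\Omega_{\psi_0}$ is $(\Lambda,U)$-nondegenerate for arbitrarily large $\Lambda$. By \eqref{eq:dG} and \eqref{eq:onto},
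\begin{equation}\label{eq:subm}
(\mathbf M_1,\dots,\mathbf M_q)\ \text{ is a submersion near }\psi_0 .
\end{equation}
So $g$ is a submersion near $\psi_0$, with values in a space of dimension $\sum_i(m_i(m_i+1)/2-1)$.

Since $\cP$ is separable and metrizable, countably many such neighbourhoods cover $\Sigma\setminus Z$. There are countably many choices of blocks. Applying Lemma \ref{lem:thom} to each of the resulting maps $g$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple} for $n\ge2$ and of Corollary \ref{cor:alg}]
Theorem \ref{thm:simple} is the case of Theorem \ref{thm:families} in which $T$ is a point. More precisely, the $\psi\notin Z$ with simple spectrum form a residual set. Near each of them, $\psi\mapsto(\lambda_1(\Omega_\psi),\dots,\lambda_N(\Omega_\psi))$ is a submersion by \eqref{eq:subm}. So for each nonzero rational polynomial $Q$, the open set where $Q(\lambda_1,\dots,\lambda_N)\ne0$ is dense in $\cP$. There are countably many such polynomials.
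\end{proof}

\begin{rem}\label{rem:ae}
Suppose that, as in \cite{FGMP}, one defines $\cH(O)$ as the space of $H^s$ functions vanishing a.e.\ outside $O$. For $n\ge2$, Theorems \ref{thm:simple} and \ref{thm:families} and Corollary \ref{cor:alg} then hold with Lebesgue measure in place of capacity, both in \eqref{A} and in the definition of $S$. Two further changes are needed. In Lemma \ref{lem:spread}, take for $\mu$ the normalized Lebesgue measure on a compact subset of $W\setminus\Omega$. The proof of \eqref{eq:spread} then applies directly to $u\in\cH(O)$. In Lemma \ref{lem:small}, use the functions in $\cH(\Omega)$ which vanish near $x_0$. They are dense because $2s<n$.
\end{rem}

\section{Proof of Theorem \ref{thm:simple} for $n=1$}\label{sec:one}

For each $j$, the set where $\lambda_j(\Omega_\psi)<\lambda_{j+1}(\Omega_\psi)$ is open in $\cP$. Suppose that it is not dense. In an open set where equality holds, choose $\psi$ minimizing the multiplicity $m\ge2$ of $\lambda_j$. This multiplicity is constant near $\psi$. Replacing $\Omega$ by $\Omega_\psi$, we may assume $\psi=0$. Put $D=\Omega\cup U$ and fix $\Lambda>\lambda_j(\Omega)$.

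Consider the set of $x\in\overline U$ such that $(U\cap B_\rho(x))\setminus\Omega$ is infinite and has positive capacity for every $\rho>0$. It is closed, and it is nonempty by \eqref{A} and compactness. Together with $\overline{U\cap\Omega}$ it covers the connected set $\overline U$, so the two sets share a point $x_0$. This point is essential, and the interval $W=U\cap B_\rho(x_0)$ satisfies \eqref{A} in place of $U$.

Take $\rho$ small. By Lemmas \ref{lem:conv} and \ref{lem:small}, for all $\Theta=\Id+\theta\in\Diff(W)$ the $m$ eigenvalues in question stay below $\Lambda$ and apart from the others. Let $\Pi$ be the corresponding spectral projection of $G=G_{\Omega,\theta}$. The analytic function $m\tr(G^2\Pi)-(\tr G\Pi)^2$ vanishes exactly when these $m$ eigenvalues coincide. By Remark \ref{rem:cont} it vanishes identically. Differentiating $G\Pi=\lambda_j^{-1}\Pi$ and using \eqref{eq:dG}, we obtain
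\begin{equation}\label{eq:scalar}
H_\vp(u,v)=\lambda_j'[\vp]\int uv\qquad\text{on the $\lambda_j$-eigenspace of }\Theta(\Omega),
\end{equation}
for all $\Theta\in\Diff(W)$ and $\vp\in C_c^\infty(W)$. Here $\lambda_j'[\vp]$ is the derivative of $\lambda_j((\Theta(\Omega))_{t\vp})$ at $t=0$.

Add to $\Omega$ all points of $W$ near which $W\setminus\Omega$ has zero capacity. By (F2) this changes none of the spaces $\cH(\Theta(\Omega))$, and it preserves \eqref{A}. Now $W\setminus\Omega$ has positive capacity near each of its points. We distinguish two cases.

\emph{Case 1: $\Omega\cap W$ has finitely many components.} Since $W\setminus\Omega$ is infinite, it contains an interval adjacent to one of these components. After a translation and a reflection, we may assume $[-\eta,\eta]\subset W$ and $\Omega\cap(-\eta,\eta)=(0,\eta)$. Take $\vp,\chi\in C_c^\infty((-\eta,\eta))$ with $\vp(0)=1$ and $\chi=1$ near $\supp\vp$. For an eigenfunction $u$, put $v=\chi u$ and $u^0=u-v$.

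By interior regularity, $v\in\cH((0,\eta))$ solves $\Ds v=\lambda v+f$ in $(0,\eta)$, where $f\in C^\infty([0,\eta])$ and $f=\cN u^0$ near $\supp\vp$. By \cite{RS}, $v/\delta^s$ is continuous on $[0,\eta]$ and $|v'|\le C\delta^{s-1}$, where $\delta$ is the distance to $\{0,\eta\}$. Let $b(u)=\lim_{x\downarrow0}x^{-s}u(x)$. The identity of \cite[Theorem 1.3]{DFW}, applied on $(0,\eta)$, states that
\[
\frac{d}{dt}\Big|_{t=0}\cB_{t\vp}(v,v)=\Gamma(1+s)^2\,b(u)^2\,\vp(0)-2\int_0^\eta\vp\,v'\,\Ds v .
\]
The corresponding derivatives of $\cB_{t\vp}(u^0,u^0)$ and $\cB_{t\vp}(u^0,v)$ are $0$ and $\int\vp\, v'\,\cN u^0$. Adding up and integrating by parts, we get $H_\vp(u,u)=\Gamma(1+s)^2b(u)^2\vp(0)$.

This form has rank at most one. Since $m\ge2$, \eqref{eq:scalar} gives $\lambda_j'[\vp]=0$. The same argument applies after the endpoint $0$ has been moved slightly. Hence $\lambda_j(\Omega')=\lambda_j(\Omega)$ for $\Omega'=\Omega\cup(-t,\eta)$ and small $t>0$.

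Take $u\ne0$ in the span of the first $j$ eigenfunctions of $\Omega$ and orthogonal to the first $j-1$ eigenfunctions of $\Omega'$. Its Rayleigh quotient is at most $\lambda_j(\Omega')$, so it is an eigenfunction of $\Omega'$. Then $u=\Ds u=0$ in $(-t,0)$, contrary to (F3).

\emph{Case 2: $\Omega\cap W$ has infinitely many components.} We show that $\Omega$ can be deformed to any configuration $I$ in $W$. Given an integer $L$, some element of $\Diff(W)$ maps suitable closed subintervals of $\Omega$ onto the components of $\overline I$, in such a way that every component $Y$ of $W\setminus\overline I$ receives at least $L$ points of the complement. We rename the image $\Omega$ and work in each $Y$ separately.

Let $Q$ be a compact interval and let $\nu\in H^{-s}$ be a probability measure on $Q$. Let $\hat\nu$ be its image under the increasing affine map of $Q$ onto $[0,1]$. If a smooth function $u$ vanishes on $\supp\nu$, then
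\begin{equation}\label{eq:poinc}
\int_Qu^2\le C|Q|^{2s}\big(1+\|\hat\nu\|^2_{H^{-s}}\big)\iint_{Q\times Q}\frac{(u(x)-u(y))^2}{|x-y|^{1+2s}}\,dx\,dy .
\end{equation}
Indeed, by scaling we may take $Q=[0,1]$. The mean $\bar u$ of $u$ equals $-\int(u-\bar u)\,d\nu$, and \eqref{eq:poinc} follows from the fractional Poincar\'e inequality and the extension theorem.

If $2s>1$, move $L$ points of $Y\setminus\Omega$ to equally spaced positions by an element of $\Diff(Y)$, and use \eqref{eq:poinc} with Dirac masses. This gives $\int_Yu^2\le CL^{-2s}\cE(u,u)$ for $u$ vanishing at these points.

If $2s\le1$, we fix the first diffeomorphism, for instance with one point in each $Y$. Then $Y\setminus\Omega$ carries a compactly supported probability measure $\mu\in H^{-s}$, which has no atoms. Choose $L$ disjoint compact intervals $Q_i\subset Y$, each of mass $1/(2L)$. Put $\eps_i=\|\mu|_{Q_i}\|^2_{H^{-s}}$. The set $\bigcup_i Q_i\times Q_i$ has $\mu\otimes\mu$-measure $1/(4L)$, so $\eps(L)=\sum_i\eps_i\to0$ as $L\to\infty$. Given $\eta>0$, all but at most $2\eta L$ indices satisfy
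\[
|Q_i|\le\frac{|Y|}{\eta L},\qquad\eps_i\le\frac{\eps(L)}{\eta L}.
\]
The Bessel kernel satisfies $\cG(x/\ell)\le C\ell^{1-2s}\cG(x)$ for $|x|\le\ell\le1$. So for these indices and large $L$, the probability measure $\nu_i=2L\mu|_{Q_i}$ satisfies
\[
\|\hat\nu_i\|^2_{H^{-s}}\le C|Q_i|^{1-2s}L^2\eps_i\le C_\eta L^{2s}\eps(L).
\]
Choose an element of $\Diff(Y)$ which maps the $Q_i$ affinely onto disjoint intervals of length $(1-\eta)|Y|/L$. By \eqref{eq:poinc}, there is $Y'\subset Y$ with $|Y\setminus Y'|\le3\eta|Y|$ such that
\[
\int_{Y'}u^2\le C_\eta\big(L^{-2s}+\eps(L)\big)\,\cE(u,u)
\]
for $u$ vanishing on the image of $Y\setminus\Omega$. Letting $\eta\to0$, with $L\to\infty$ sufficiently fast, we obtain in both ranges of $s$ a sequence which deforms $\Omega$ to $I$.

Along this sequence take orthonormal $\lambda_j$-eigenfunctions $u_1,u_2$. Apply Lemma \ref{lem:limit} to them and to $(u_1\pm u_2)/\sqrt2$. By \eqref{eq:scalar}, the limits are orthonormal modes over $I$, with the same $\lambda$, such that
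\[
H_\vp(u_1,u_1)=H_\vp(u_2,u_2),\qquad H_\vp(u_1,u_2)=0\qquad\text{for all }\vp\in C_c^\infty(W).
\]
Take $I=B_\rho(x_1)\cup\dots\cup B_\rho(x_M)$, where $(x_i)$ is dense in $W$, and let $\rho\to0$. By \eqref{eq:probe} and polarization, the limits satisfy $(\cN u_1)^2=(\cN u_2)^2$ and $\cN u_1\,\cN u_2=0$ at $x_1,\dots,x_M$. So $\cN u_1$ vanishes at these points. Letting $M\to\infty$, we obtain a function of $L^2$ norm one with $u_1=\cN u_1=0$ in $W$. This contradicts (F3) and completes the proof of Theorem \ref{thm:simple}. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We first construct a nondegenerate union of balls with an eigenvalue of multiplicity at least $m$. The multiplicity comes from making eigenvalues in $m$ different symmetry classes coincide.

\emph{Step 1: a matrix model.} Let $R_q$ be the rotation by $2\pi/q$ in the first two coordinates. Put $x_{j,l}=R_q^l(j,0,\dots,0)$ for $1\le j\le m$ and $l\in\mathbb Z/q\mathbb Z$. For $\beta\in\R^m$ and $\alpha\in(2\pi/q)\mathbb Z$, define a Hermitian $m\times m$ matrix by
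\[
A^\alpha(\beta)_{jj'}=\beta_j\delta_{jj'}-q^{-p}\sum_{l:\ x_{j',l}\ne x_{j,0}}e^{\mathrm il\alpha}\,|x_{j,0}-x_{j',l}|^{-p}.
\]
Its off-diagonal entries are at most $q^{1-p}$ in modulus. Also $|x_{j,0}-x_{j,l}|=2j|\sin(\pi l/q)|$. By dominated convergence, as $q\to\infty$ the matrix approaches, uniformly in $\alpha$ and $\beta$, the diagonal matrix with entries
\[
\beta_j-j^{-p}c(\alpha),\qquad c(\alpha)=2\sum_{l\ge1}(2\pi l)^{-p}\cos l\alpha .
\]
The function $c$ is continuous and not constant. Choose $\alpha_1,\dots,\alpha_m\in2\pi\mathbb Q$ with distinct values $c(\alpha_i)$, and put $\beta_i^0=i^{-p}c(\alpha_i)$. Let $\mathcal Q$ be the cube $\max_i|\beta_i-\beta_i^0|\le\eta$. Take $\eta$ so small that $|\beta_j-j^{-p}c(\alpha_i)|>2\eta$ on $\mathcal Q$ whenever $j\ne i$. Then $\beta_i-\beta_i^0$ occupies a fixed position $n_i$ among the ordered entries of the limit matrix for $\alpha_i$. Fix $q$ with all $\alpha_i\in(2\pi/q)\mathbb Z$, so large that the $n_i$-th eigenvalue of $A^{\alpha_i}(\beta)$ is within $\eta/3$ of $\beta_i-\beta_i^0$ on $\mathcal Q$.

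\emph{Step 2: a union of balls.} Let $\phi_\rho$ be the normalized positive first eigenfunction of $B_\rho$. Put $\lambda_*=\lambda_1(B_\rho)$ and $\kappa_\rho=q^pC_{n,s}(\int\phi_\rho)^2$, which is a constant multiple of $\rho^n$. Let $O(\beta)$ be the union of the balls $B_{\rho_j}(x_{j,l})$, where $\rho_j$ is defined by $\lambda_1(B_{\rho_j})=\lambda_*+\kappa_\rho\beta_j$. Then $\rho_j/\rho\to1$ as $\rho\to0$.

The Dirichlet operator of $O(\beta)$ is the direct sum of those of the balls, minus the integral operator with kernel $k(x-y)$ between different balls. The latter has norm $O(\rho^n)$, while the gap above the first eigenvalue of each ball has order $\rho^{-2s}$. Restrict to the invariant subspace of complex functions with $u\circ R_q=e^{\mathrm i\alpha}u$. By first-order perturbation theory, the lowest $m$ eigenvalues there are those of $\lambda_*+\kappa_\rho A^\alpha(\beta)$, up to an error $o(\kappa_\rho)$ uniform on $\mathcal Q$. Fix $\rho$ so that this error is at most $\kappa_\rho\eta/3$.

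Choose a ball $W$ whose $q$ rotated copies are at positive distance from each other and from $\bigcup_{\beta\in\mathcal Q}O(\beta)$. Let $D$ be a ball containing all these sets, and let $\Lambda>\lambda_*$. Take $I\subset W$ with $|I|<\eps$ from Proposition \ref{prop:balls}, and put
\[
I^*=\bigcup_lR_q^l(I),\qquad O^*(\beta)=O(\beta)\cup I^* .
\]
Every $O^*(\beta)$ is $(\Lambda,W)$-nondegenerate. As $\eps\to0$, we have $\lambda_1(I^*)\to\infty$ by the Sobolev inequality, and the coupling between $I^*$ and $O(\beta)$ has norm $O(\eps^{1/2})$. So for small $\eps$, adding $I^*$ changes the eigenvalues considered above by at most $\kappa_\rho\eta/3$.

Write $\lambda_*+\kappa_\rho\xi_i(\beta)$ for the $n_i$-th eigenvalue of $O^*(\beta)$ in the class $\alpha_i$. The map $\xi$ is continuous, and $|\xi_i(\beta)-(\beta_i-\beta_i^0)|\le\eta$. So $\beta\mapsto\beta-\xi(\beta)$ maps $\mathcal Q$ into itself, and Brouwer's theorem gives a zero of $\xi$. For this $\beta$, the number $\lambda_*$ is an eigenvalue of $O^*=O^*(\beta)$ in $m$ different classes. Its multiplicity $m'$ is therefore at least $m$.

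\emph{Step 3: transfer to $\Omega$.} After a dilation and a translation, $O^*$ is a configuration in the ball $U$. Let $\mathbf M(\chi)\in\Sym(\R^{m'})$ be the matrix of $G_{O^*,\chi}$ attached to this eigenvalue, as in Section \ref{sec:proof}. By nondegeneracy, there is a finite-dimensional space $L\subset C_c^\infty(U,\R^n)$ such that $\mathbf M|_L$ is a local diffeomorphism at $0$.

Lemma \ref{lem:spread}, applied in $U$, gives $\Theta_j\in\Diff(U)$ which deform $\Omega$ to $O^*$. Since $\Theta_j(\Omega)\subset U$, this implies $\Theta_j(\Omega)\to O^*$. By Lemma \ref{lem:conv}, the corresponding matrices $\mathbf M^j$ of $G_{\Theta_j(\Omega),\chi}$ converge to $\mathbf M$ in $C^1$ near $0\in L$. So for large $j$ they take every value in a fixed neighbourhood of $\mathbf M(0)$, at a regular point. Choose a value having an eigenvalue of multiplicity exactly $m$. Let $\chi$ be such a point for this value, and put $\Id+\psi=(\Id+\chi)\circ\Theta_j$.

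Then $\Omega_\psi$ has an eigenvalue of multiplicity $m$. Commutators with $\mathbf M^j(\chi)$ have zero compression to its eigenspace, so the compressions of the operators $\partial_\vp G$ fill $\Sym(\R^m)$. Hence the trace-free map $g$ of Section \ref{sec:proof} for this eigenvalue is a submersion at $\psi$, with values in $\R^d$. Choose a family $\R^d\to\cP$ with $\psi_0=\psi$ such that $t\mapsto g(\psi_t)$ is a local diffeomorphism at $0$. For every nearby family this map still has a zero, which gives an eigenvalue of multiplicity $m$. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:thom}]
Each point of $\mathcal M$ has a closed neighbourhood $\mathcal V$ in $\cP$, contained in the domain of $g$, on which $dg$ maps a fixed finite-dimensional space $L$ of admissible fields onto $\R^c$. Countably many such neighbourhoods cover $\mathcal M$, and countably many compact sets $T'$ cover $T$. So it suffices to consider the families for which $t\mapsto g(\psi_t)$ is a submersion at all $t\in T'$ with $\psi_t\in\mathcal V$ and $g(\psi_t)=0$, and to show that they form an open dense set.

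Openness follows from the compactness of $T'$. For density, take any family and $\chi\in C_c^\infty(T)$ equal to $1$ near $T'$. For small $\ell\in L$, the map $t\mapsto\psi_t+\chi(t)\ell$ is again a family. The map $(t,\ell)\mapsto g(\psi_t+\ell)$ is a submersion on the open set where it is defined and $dg|_L$ is onto. Apply Sard's theorem to the projection of its zero set to $L$. For almost every $\ell$, zero is then a regular value of the restriction to the slice $\{\ell=\text{const}\}$ of that open set. Small such $\ell$ give the required families.
\end{proof}

\end{document}
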